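\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title[Rational homotopy types of $3$-Sasakian $7$-manifolds]{The rational homotopy types of $3$-Sasakian $7$-manifolds}
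\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25, 55P62; Secondary 55S30, 53C26, 11E12}
\keywords{$3$-Sasakian manifolds, rational homotopy type, Massey products, quadratic forms, toric reduction.}

\begin{abstract}
We classify the rational homotopy types of simply connected compact $3$-Sasakian manifolds of dimension $7$. There is one type for each value $b_2\leq 2$. For $b_2=k\geq 3$, the types correspond bijectively to the positive definite rational quadratic forms of rank $k$, up to isometry and scale. Each of them is realized by infinitely many toric manifolds that are pairwise not homotopy equivalent. As an application, we give non-formal Sasaki-Einstein $7$-manifolds which are not rationally equivalent to any $3$-Sasakian manifold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$3$-Sasakian manifold} is a Riemannian manifold $S$ of dimension $4n+3$ whose metric cone is hyperk\"ahler. When $S$ is compact, its three Reeb vector fields integrate to a locally free action of $\SU(2)$, and the quotient $M$ is a quaternionic K\"ahler orbifold of positive scalar curvature. The structure is \emph{regular} when $S\to M$ is a principal $\SU(2)$ or $\SO(3)$-bundle over a manifold.

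The rational homotopy theory of the regular case is now understood. Fern\'andez, Mu\~noz and S\'anchez \cite{FMS} proved that every homogeneous $3$-Sasakian manifold is formal. Proofs of the LeBrun-Salamon conjecture have recently appeared in the preprints \cite{OAI,HLW} (see also \cite{Fu}), and they imply that compact regular $3$-Sasakian manifolds are homogeneous. We shall not use these results, but they show that what remains of the problem concerns non-regular manifolds.

Such manifolds are abundant already in dimension $7$. There Galicki and Salamon \cite{GS} showed that $b_1=b_3=0$. Boyer, Galicki, Mann and Rees \cite{BGMR} showed by toric reduction that $b_2$ takes every value, which settles the possible rational \emph{homology} types. Fern\'andez, Ivanov and Mu\~noz \cite{FIM} then proved that a simply connected compact $3$-Sasakian $7$-manifold is formal exactly when $b_2\leq 1$, and proposed formality as a way of separating $3$-Sasakian manifolds from other Sasaki-Einstein manifolds. So for $b_2\geq 2$ the rational homotopy type is not a formal consequence of the cohomology, and one is led to ask which rational \emph{homotopy} types occur.

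In this paper we answer this question. The intersection form of the $4$-dimensional orbifold $M$ is definite. We choose its sign to be positive, and regard it as a quadratic form $q_S$ on $H^2(S,\QQ)$, defined up to a positive rational factor. Two quadratic forms over $\QQ$ are \emph{similar} if one is isometric to a non-zero rational multiple of the other. We write $Q^7$ for the circle bundle over $S^2\times S^2\times S^2$ whose Euler class is the sum of the three generators.

\begin{theorem}\label{th:main}
Consider simply connected compact $3$-Sasakian manifolds $S$ of dimension $7$ with $b_2(S)=k$.
\begin{enumerate}
\item For $k=0,1,2$ they have the rational homotopy type of $S^7$, $S^2\times S^5$ and $Q^7$, respectively.
\item For $k\geq 3$, the assignment $S\mapsto q_S$ induces a bijection between their rational homotopy types and the similarity classes of positive definite quadratic forms of rank $k$ over $\QQ$.
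\item For $k\geq 2$, each of these rational homotopy types contains infinitely many toric $3$-Sasakian manifolds which are pairwise not homotopy equivalent.
\end{enumerate}
\end{theorem}

Thus the list of rational obstructions to a $3$-Sasakian structure in dimension $7$ is complete, and every $3$-Sasakian $7$-manifold that is simply connected and compact is rationally equivalent to a toric one (counting the round sphere as toric). The real homotopy type depends only on $b_2$, whereas for each $b_2\geq3$ there are infinitely many rational homotopy types (Corollary \ref{cor:infinite}). The classification also excludes $3$-Sasakian structures on Sasaki-Einstein manifolds that neither cohomology over $\QQ$ nor formality can exclude (Corollary \ref{cor:SE}). Our result is confined to dimension $7$. We do not obtain a classification in dimensions $11$ and higher.

Several ingredients come from earlier work. The model of $S$ in Proposition \ref{prop:model} is the rational version of the one used in \cite{FIM}. The four-linear invariant in section \ref{sec:type} is a form of the Bianchi-Massey tensor of Crowley and Nordstr\"om \cite{CN}, which was studied for Sasakian $7$-manifolds by Mu\~noz and Tralle \cite{MT}. Recovering a metric from such a tensor goes back to Kulkarni \cite{Ku}. The convex polygon attached to a toric reduction appears in \cite{BGMR,AL,CS}. What we add is that the Massey products of $S$ recover the rational form $q_S$, and that every definite form is attained by a smooth $S$.

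The paper is organized as follows. Sections \ref{sec:3sas} and \ref{sec:models} collect what we need about $3$-Sasakian $7$-manifolds and about models. In section \ref{sec:type} we show that $q_S$ determines the rational homotopy type, and conversely when $b_2\geq3$. In section \ref{sec:toric} we diagonalize $q_S$ for a toric reduction. Section \ref{sec:realization} contains the realization of all definite forms, the proof of Theorem \ref{th:main}, and its consequences.

\section{$3$-Sasakian manifolds of dimension $7$}\label{sec:3sas}

We refer to \cite{BG} for the general theory. Cohomology has rational coefficients unless otherwise stated.

\begin{theorem}[\cite{BGM}]\label{th:structure}
Let $S$ be a compact $3$-Sasakian $7$-manifold. The Reeb vector fields generate an action of $\SU(2)$ with finite stabilizers. The quotient $M=S/\SU(2)$ is a compact oriented $4$-dimensional orbifold. It carries an Einstein metric of positive scalar curvature for which one half of the Weyl tensor vanishes.
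\end{theorem}

\begin{theorem}[\cite{GS}]\label{th:GS}
A compact $3$-Sasakian $7$-manifold has $b_1=b_3=0$.
\end{theorem}

Let $\widehat M=S\times_{\SU(2)}E\SU(2)$ be the Borel construction. Since the stabilizers are finite, $H^*(\widehat M)=H^*(M)$. Up to homotopy, $S$ is the total space of a principal $\SU(2)$-bundle over $\widehat M$. We denote its Euler class by $e\in H^4(M)$. If $S$ is simply connected, so is $\widehat M$.

\begin{lemma}\label{lem:base}
We have $H^1(M)=H^3(M)=0$, the pull-back $H^2(M)\to H^2(S)$ is an isomorphism, and $e\neq0$. The intersection form on $H^2(M)$ is definite.
\end{lemma}

\begin{proof}
The Gysin sequence gives $H^i(M)\cong H^i(S)$ for $i\leq 2$. Hence $H^1(M)=0$, and $H^3(M)=0$ by Poincar\'e duality. It also gives an exact sequence
$$H^3(S)\longrightarrow H^0(M)\stackrel{e}{\longrightarrow} H^4(M),$$
so $e\neq0$ by Theorem \ref{th:GS}.

Orient $M$ so that $W^+=0$. On self-dual $2$-forms the Weitzenb\"ock formula reads $\Delta=\nabla^*\nabla+s/3$, where $s>0$ is the scalar curvature. So there is no non-zero self-dual harmonic form. By Hodge theory on orbifolds \cite{Ba}, the intersection form is definite.
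\end{proof}

\begin{definition}
Choose a generator $\mu$ of $H^4(M)$ such that the symmetric bilinear form $q_S$ on $H^2(S)=H^2(M)$ given by $x\,y=q_S(x,y)\,\mu$ is positive definite. We call $q_S$ the \emph{form of $S$}. Its similarity class does not depend on $\mu$.
\end{definition}

We write $\la a_1,\ldots,a_k\ra$ for the diagonal form with entries $a_j$.

\section{Minimal models and Massey products}\label{sec:models}

A DGA will be a commutative differential graded algebra over $\QQ$. A \emph{model} of a space is a DGA connected to its algebra of polynomial forms by quasi-isomorphisms. Two simply connected spaces of finite type have the same rational homotopy type if and only if their minimal models are isomorphic \cite{Su,FHT}.

If $\mathcal B$ is a model of a simply connected space $B$, then a principal $\SU(2)$ or $S^1$-bundle over $B$ has the model $\mathcal B\otimes\bigwedge(u)$. Here $|u|=3$ or $|u|=1$, respectively, and $du$ is any cocycle representing the Euler class. A quasi-isomorphism $\mathcal B\to\mathcal B'$ extends to a quasi-isomorphism $\mathcal B\otimes\bigwedge(u)\to\mathcal B'\otimes\bigwedge(u)$, by the five lemma.

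Suppose that a DGA has $H^3=H^4=0$, and let $x,y,z$ be cocycles of degree $2$. Write $xz=d\gamma$ and $zy=d\gamma'$. The \emph{triple Massey product}
$$\la [x],[z],[y]\ra=[x\,\gamma'-\gamma\, y]\in H^5$$
has no indeterminacy, and it is preserved by morphisms between DGAs of this kind.

\subsection*{The algebras $\SA(V,q)$}
Let $V\neq0$ be a finite dimensional rational vector space with a non-degenerate symmetric bilinear form $q$. Let $H_q=\QQ\oplus V\oplus\QQ\mu$ be the graded algebra with $V$ in degree $2$, $|\mu|=4$, and $xy=q(x,y)\mu$ for $x,y\in V$. Put
$$\SA(V,q)=\Big(H_q\otimes\bigwedge(u),\,d\Big),\qquad |u|=3,\quad du=\mu,\quad d|_{H_q}=0.$$
Rescaling $\mu$ and $u$ shows that similar forms give isomorphic DGAs. The non-zero cohomology groups are
\begin{equation}\label{eq:cohomA}
H^0=\QQ,\qquad H^2=V,\qquad H^5=V\,u,\qquad H^7=\QQ\,\mu u .
\end{equation}
The only non-zero products of classes of positive degree are given by the perfect pairing $H^2\times H^5\to H^7$. So the cohomology algebra depends only on $\dim V$.

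\begin{lemma}\label{lem:formal4}
A simply connected space $B$ with $H^*(B)\cong H_q$ has the model $(H_q,0)$.
\end{lemma}

\begin{proof}
Let $(\bigwedge W,d)$ be the minimal model of $B$, so that $W^2=V$. Define an algebra map $\psi\colon\bigwedge W\to H_q$ as the identity on $W^2$ and zero on $W^{\geq3}$. If $w\in W^3$, then $dw$ is an exact quadratic expression in $V$, so $\psi(dw)=0$. If $|w|\geq4$, then $\psi(dw)=0$ for degree reasons. Thus $\psi$ is a morphism of DGAs. It induces the identity on $H^2$, which generates $H^*(B)$, so it is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $Y$ be a simply connected closed $4$-manifold with intersection form $q_Y$, and let $h$ generate $H^2(S^2,\ZZ)$. Let $X$ be the circle bundle over $S^2\times Y$ with Euler class $\lambda h+c$, where $\lambda\neq0$, $c\in H^2(Y,\ZZ)$ and $c^2\neq0$. Then $\SA(H^2(Y),q_Y)$ is a model of $X$.
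\end{lemma}

\begin{proof}
By Lemma \ref{lem:formal4}, a model of $X$ is $H^*(Y)\otimes\bigwedge(h,\theta,v)$, with $d\theta=\lambda h+c$ and $dv=h^2$. The map $H^*(Y)\otimes\bigwedge(h,\theta)\to H^*(Y)$ given by $\theta\mapsto0$ and $h\mapsto-c/\lambda$ is a quasi-isomorphism. After adjoining $v$ we obtain the model $H^*(Y)\otimes\bigwedge(v)$, with $dv=c^2/\lambda^2\neq0$.
\end{proof}

\section{The rational homotopy type of a $3$-Sasakian $7$-manifold}\label{sec:type}

\begin{proposition}\label{prop:model}
Let $S$ be a simply connected compact $3$-Sasakian $7$-manifold with $b_2(S)\geq1$. Then $\SA(H^2(S),q_S)$ is a model of $S$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:base}, $H^*(\widehat M)=H_{q_S}$. By Lemma \ref{lem:formal4}, this algebra is a model of $\widehat M$. So $S$ has the model $H_{q_S}\otimes\bigwedge(u)$ with $du=e$. Since $e$ is a non-zero multiple of $\mu$, it only remains to rescale $u$.
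\end{proof}

In $\SA(V,q)$ we have $xz=d(q(x,z)\,u)$ for $x,z\in V$. Therefore
\begin{equation}\label{eq:massey}
\la x,z,y\ra\cdot w=R_q(x,y,z,w)\,[\mu u]
\end{equation}
for all $x,y,z,w\in V$, where
$$R_q(x,y,z,w)=q(y,z)\,q(x,w)-q(x,z)\,q(y,w).$$
This is the curvature tensor of a metric $q$ of constant curvature.

\begin{proposition}\label{prop:recover}
Let $q$ be a positive definite form on $V$, with $\dim V\geq3$, and let $q'$ be a non-degenerate form on $V'$. Then $\SA(V,q)$ and $\SA(V',q')$ have isomorphic minimal models if and only if $q$ and $q'$ are similar.
\end{proposition}

\begin{proof}
Similar forms give isomorphic DGAs. Conversely, an isomorphism of minimal models induces an isomorphism of cohomology algebras that preserves Massey products. Use it to identify $V'$ with $V$. By \eqref{eq:massey}, $R_{q'}=\lambda R_q$ for some $\lambda\in\QQ^*$.

Choose a $q$-orthonormal basis $x_1,\ldots,x_k$ of $V\otimes\RR$ in which $q'$ is diagonal, with entries $c_1,\ldots,c_k$. Evaluating on $(x_i,x_j,x_j,x_i)$ gives $c_ic_j=\lambda$ for all $i\neq j$. Since $k\geq3$ and $\lambda\neq0$, all the $c_i$ have a common value $c$. Thus $q'=c\,q$, and $c$ is rational because both forms are rational.
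\end{proof}

In rank at most $2$ the form is lost.

\begin{proposition}\label{prop:small}
Let $q$ be a non-degenerate form on $V$. If $\dim V=1$, then $\SA(V,q)$ is a model of $S^2\times S^5$. If $\dim V=2$, then it is a model of $Q^7$.
\end{proposition}

\begin{proof}
In the first case $H_q=\QQ[x]/(x^3)$. So $\SA(V,q)$ is quasi-isomorphic to $\bigwedge(x,u,v)$, with $du=x^2$ and $dv=x^3$. Replacing $v$ by $v-xu$ gives the minimal model of $S^2\times S^5$.

In the second case let $x,y$ be a basis of $V$, and put
$$\mathcal M=\bigwedge(x,y,\gamma_1,\gamma_2,\gamma_3),\qquad d\gamma_1=x^2,\quad d\gamma_2=xy,\quad d\gamma_3=y^2.$$
For each $q$ there is a morphism $\rho_q\colon\mathcal M\to\SA(V,q)$ which is the identity on $V$ and sends $\gamma_1,\gamma_2,\gamma_3$ to $q(x,x)u$, $q(x,y)u$, $q(y,y)u$.

Let $q_0$ be the hyperbolic form, for which $H_{q_0}=\QQ[x,y]/(x^2,y^2)$. Since $x^2,y^2$ is a regular sequence, $\rho_{q_0}$ is a quasi-isomorphism. By Lemma \ref{lem:circle} with $Y=S^2\times S^2$, the DGA $\mathcal M$ is then a model of $Q^7$. In particular $H^*(\mathcal M)$ is a Poincar\'e duality algebra of total dimension $6$, with top degree $7$.

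For arbitrary $q$ we have $R_q(x,y,y,x)=\det q\neq0$. So \eqref{eq:massey} shows that $\rho_q^*$ is non-zero in degree $7$. By Poincar\'e duality $\rho_q^*$ is injective, and by \eqref{eq:cohomA} it is bijective.
\end{proof}

\section{The form of a toric $3$-Sasakian $7$-manifold}\label{sec:toric}

Let $k\geq1$ and $N=k+2$. We describe the toric reductions of \cite{BGMR} by means of $N$ vectors in the plane.

\begin{definition}
A sequence $u_1,\ldots,u_N$ in $\QQ^2$ is \emph{admissible} if
\begin{enumerate}
\item $\det(u_i,u_j)>0$ for all $i<j$, and
\item each $u_i$ is primitive in the lattice $\Lambda=\ZZ u_1+\cdots+\ZZ u_N$.
\end{enumerate}
\end{definition}

The surjection $\ZZ^N\to\Lambda$ given by the $u_i$ induces a homomorphism of tori $T^N\to(\Lambda\otimes\RR)/\Lambda$. Its kernel $K$ is a torus of dimension $k$. Let $T^N$ act on $S^{4N-1}\subset\HH^N$ by $p_i\mapsto p_i\,e^{\bi\theta_i}$, and let $\SU(2)=\mathrm{Sp}(1)$ act by left multiplication. Put $m_i=p_i\,\bi\,\bar p_i\in\operatorname{Im}\HH$.

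The zero set $P\subset S^{4N-1}$ of the moment map of $K$ is defined by $\sum c_im_i=0$ for all $(c_i)$ with $\sum c_iu_i=0$. Equivalently, $p\in P$ if and only if there is a linear map
\begin{equation}\label{eq:Phi}
\Phi_p\colon\RR^2\longrightarrow\operatorname{Im}\HH,\qquad \Phi_p(u_i)=m_i\quad(1\leq i\leq N).
\end{equation}
Note that $\Phi_p\neq0$, and that $P$ is invariant under $\SU(2)\times T^N$.

The $k\times k$ minors of the weight matrix of $K$ are, up to sign, the determinants $\Delta_{ij}$ of $(u_i,u_j)$ computed in a basis of $\Lambda$. Conditions (1) and (2) say that these minors are non-zero and that, for each $i$, the $\Delta_{ij}$ with $j\neq i$ have no common factor. These are the hypotheses of the following theorem.

\begin{theorem}[\cite{BGMR,He}]\label{th:toric}
For an admissible sequence, $K$ acts freely on $P$. The quotient $S=P/K$ is a simply connected compact $3$-Sasakian $7$-manifold with $b_2(S)=k$, whose Reeb action is induced by left multiplication. The group $H^4(S,\ZZ)$ is finite, of order
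$$\sum_{\mathcal T}\ \prod_{\{i,j\}\in\mathcal T}|\Delta_{ij}|,$$
where $\mathcal T$ runs over the trees with vertex set $\{1,\ldots,N\}$ and the product is over the edges of $\mathcal T$.
\end{theorem}

The formula for the order is due to Hepworth \cite{He}. We use it only for part (3) of Theorem \ref{th:main}.

We have $H^*(M)=H^*_{\SU(2)\times K}(P)$. Each character of $K$ therefore defines a class in $H^2(M)$. Let $\beta_i$ be the class of the character $e^{\bi\theta_i}$.

\begin{lemma}\label{lem:span}
The classes $\beta_1,\ldots,\beta_N$ span $H^2(M)$, and $\sum_i u_i\otimes\beta_i=0$ in $\QQ^2\otimes H^2(M)$.
\end{lemma}

\begin{proof}
The relation holds because $K$ is the kernel of the map defined by the $u_i$.

For each $i$ there is a point of $P$ with $p_i=0$. Indeed, choose $\Phi\neq0$ with $\Phi(u_i)=0$, solve $p_l\,\bi\,\bar p_l=\Phi(u_l)$ for all $l$, and rescale. So each coordinate circle of $T^N$ has a fixed point on $P$. Since $P$ is connected, the orbit map induces the zero map $\pi_1(T^N)\to\pi_1(P)$. In particular $\pi_1(K)\to\pi_1(P)$ is zero, and so the boundary map $\pi_2(S)\to\pi_1(K)$ of the bundle $P\to S$ is onto. Hence $\Hom(K,S^1)\otimes\QQ\to H^2(S)$ is injective. Both spaces have dimension $k$, and $H^2(S)=H^2(M)$.
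\end{proof}

Put $u_{N+1}=-u_1$ and $\beta_{N+1}=-\beta_1$, and define
$$\delta_j=\beta_{j+1}-\beta_j\in H^2(M),\qquad 1\leq j\leq N.$$
These classes also span $H^2(M)$, because $2\beta_i=\sum_{j<i}\delta_j-\sum_{j\geq i}\delta_j$.

\begin{lemma}\label{lem:products}
If $2\leq l-j\leq N-2$, then $\delta_j\,\delta_l=0$ in $H^4(M)$.
\end{lemma}

\begin{proof}
Put $p_{N+1}=p_1\,\bj$. Then $m_{N+1}=-m_1=\Phi_p(u_{N+1})$, and $T^N$ acts on $p_{N+1}$ with the angle $\theta_{N+1}=-\theta_1$. For $1\leq j\leq N$ write
$$\bar p_j\,p_{j+1}=A_j+B_j\,\bj,\qquad A_j,B_j\in\CC.$$
The function $A_j$ is invariant under $\SU(2)$, and $T^N$ multiplies it by $e^{\bi(\theta_{j+1}-\theta_j)}$. So it is an equivariant section of a line bundle $L_j$ on $P$ with first Chern class $\pm\delta_j$.

We have $|m_j|\,|m_{j+1}|=|A_j|^2+|B_j|^2$ and $\la m_j,m_{j+1}\ra=|A_j|^2-|B_j|^2$. Hence
$$2|A_j|^2=|m_j|\,|m_{j+1}|+\la m_j,m_{j+1}\ra .$$
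Thus $A_j(p)=0$ if and only if some non-trivial combination of $m_j$ and $m_{j+1}$ with non-negative coefficients vanishes. By \eqref{eq:Phi}, this means that $\ker\Phi_p$ contains a non-zero vector of the cone $C_j=\RR_{\geq0}\,u_j+\RR_{\geq0}\,u_{j+1}$.

By admissibility, the cones $C_1,\ldots,C_N$ divide the circle $\RR\mathbb P^1$ into $N$ consecutive closed arcs. The arcs of $C_j$ and $C_l$ are disjoint when $2\leq l-j\leq N-2$. As $\dim\ker\Phi_p\leq1$, the section $(A_j,A_l)$ of $L_j\oplus L_l$ vanishes nowhere. Its equivariant Euler class $\pm\delta_j\delta_l$ is therefore zero.
\end{proof}

Now consider the vectors
\begin{equation}\label{eq:v}
v_j=\frac12\Big(\sum_{i\leq j}u_i-\sum_{i>j}u_i\Big),\qquad 0\leq j\leq N.
\end{equation}
They are characterized by $u_j=v_j-v_{j-1}$ and $v_0=-v_N$. For $1\leq j\leq N-1$ we have
$$\det(v_j,v_N)=\frac12\sum_{i\leq j<l}\det(u_i,u_l)>0,\qquad
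\det(v_{j-1},v_j)=\frac12\sum_{i}|\det(u_i,u_j)|>0.$$
Choose a positively oriented basis of $\QQ^2$ in which $v_N=(0,t_N)$ with $t_N>0$. By these inequalities,
\begin{equation}\label{eq:slopes}
v_j=t_j\,(1,s_j)\quad(1\leq j\leq k+1),\qquad t_j>0,\qquad s_1<s_2<\cdots<s_{k+1}.
\end{equation}

\begin{theorem}\label{th:form}
The form $q_S$ of the toric manifold $S$ is similar to
$$\la\, s_2-s_1,\ s_3-s_2,\ \ldots,\ s_{k+1}-s_k\,\ra .$$
\end{theorem}

\begin{proof}
Summation by parts turns the relation of Lemma \ref{lem:span} into $\sum_{j=1}^N v_j\otimes\delta_j=0$. With $D_j=t_j\delta_j$, its two components are
\begin{equation}\label{eq:linear}
\sum_{j=1}^{k+1}D_j=0,\qquad D_N=-\sum_{j=1}^{k+1}s_jD_j .
\end{equation}
For $1\leq j\leq k$ put $\sigma_j=s_{j+1}-s_j$ and
$$y_j=D_1+\cdots+D_j=-(D_{j+1}+\cdots+D_{k+1}).$$
The second relation in \eqref{eq:linear} becomes $D_N=\sum_{j=1}^k\sigma_jy_j$. So every $D_j$ lies in the span of $y_1,\ldots,y_k$, and these classes form a basis of $H^2(M)$.

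If $i<j$, then by Lemma \ref{lem:products}
$$y_i\,y_j=-(D_1+\cdots+D_i)(D_{j+1}+\cdots+D_{k+1})=0.$$
If $2\leq j\leq k$, the same lemma gives
$$0=D_j\,D_N=(y_j-y_{j-1})\sum_{l=1}^k\sigma_ly_l=\sigma_j\,y_j^2-\sigma_{j-1}\,y_{j-1}^2 .$$
Hence the class $\nu=\sigma_jy_j^2\in H^4(M)$ is independent of $j$. It is non-zero because the intersection form is non-degenerate. The classes $\sigma_jy_j$ form an orthogonal basis, and $(\sigma_jy_j)^2=\sigma_j\,\nu$.
\end{proof}

\section{Realization of all definite forms}\label{sec:realization}

By Theorem \ref{th:form}, the form depends only on the directions of the $v_j$. We are therefore free to choose their lengths so as to make the reduction smooth.

\begin{theorem}\label{th:realization}
Every positive definite quadratic form $q$ over $\QQ$ of rank $k\geq1$ is similar to the form of a simply connected compact toric $3$-Sasakian $7$-manifold $S$. If $k\geq2$, the order of $H^4(S,\ZZ)$ can be made arbitrarily large.
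\end{theorem}

\begin{proof}
We may assume that $q=\la a_1,\ldots,a_k\ra$, where the $a_j$ are positive integers. Put
$$s_1=0,\qquad s_{j+1}=s_j+a_j,\qquad a=s_{k+1}=a_1+\cdots+a_k.$$
Choose distinct primes $r_k,r_{k-1},\ldots,r_1$, in this order, such that $r_j\nmid a_j$ and
\begin{equation}\label{eq:order}
\frac{a_1}{r_1}<\frac{a_2}{r_2}<\cdots<\frac{a_k}{r_k}.
\end{equation}
For a positive integer $T$, put $t_1=T$ and $t_{j+1}=t_j+r_j$ for $1\leq j\leq k$. By the Chinese remainder theorem, there are arbitrarily large $T$ for which $r_j\nmid t_j$ for all $1\leq j\leq k$. We consider only these values of $T$. By Bertrand's postulate there is a prime $t_N$ with
$$a\,t_{k+1}<t_N\leq 2a\,t_{k+1}.$$

Define $v_j=t_j(1,s_j)$ for $1\leq j\leq k+1$, and $v_N=-v_0=(0,t_N)$. The differences $u_j=v_j-v_{j-1}$ are
\begin{align*}
u_1&=(t_1,\ t_N),\\
u_{j+1}&=(r_j,\ r_js_{j+1}+a_jt_j),\qquad 1\leq j\leq k,\\
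u_N&=(-t_{k+1},\ t_N-a\,t_{k+1}).
\end{align*}
Let us check that this sequence is admissible for large $T$.

The prime $t_N$ is larger than $t_1$ and $t_{k+1}$, so $u_1$ and $u_N$ are primitive in $\ZZ^2$. The prime $r_j$ does not divide $a_jt_j$, so $u_{j+1}$ is primitive in $\ZZ^2$. All the $u_i$ are then also primitive in the sublattice $\Lambda$ that they generate.

The vectors $u_1,\ldots,u_{k+1}$ lie in the open first quadrant, and $u_N$ lies in the open second quadrant. The slope of $u_{j+1}$ is $s_{j+1}+a_jt_j/r_j$. By \eqref{eq:order} it increases strictly with $j$, and it tends to infinity with $T$. The slope $t_N/t_1$ of $u_1$ stays bounded. So $\det(u_i,u_j)>0$ for all $i<j$ once $T$ is large.

Let $S$ be the manifold given by Theorem \ref{th:toric}. The vectors \eqref{eq:v} of this sequence are the $v_j$ that we started from, and they have the form \eqref{eq:slopes}. By Theorem \ref{th:form}, $q_S$ is similar to $\la a_1,\ldots,a_k\ra$.

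Finally, let $k\geq2$. As $T\to\infty$ we have $\det(u_1,u_2)\sim a_1T^2$ and $0<\det(u_2,u_3)=O(T)$. Since $\Delta_{23}$ is a non-zero integer,
$$|\Delta_{12}|\ \geq\ \frac{|\Delta_{12}|}{|\Delta_{23}|}=\frac{\det(u_1,u_2)}{\det(u_2,u_3)}\longrightarrow\infty .$$
All the $\Delta_{ij}$ are non-zero integers, and some tree contains the edge $\{1,2\}$. So the order of $H^4(S,\ZZ)$ is at least $|\Delta_{12}|$, by Theorem \ref{th:toric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $k=0$, then $S$ is a simply connected rational homology sphere by Theorem \ref{th:GS} and Poincar\'e duality. So it is rationally equivalent to $S^7$. The cases $k=1,2$ of (1) follow from Propositions \ref{prop:model} and \ref{prop:small}.

For $k\geq3$, Propositions \ref{prop:model} and \ref{prop:recover} show that two such manifolds are rationally equivalent if and only if their forms are similar. By Theorem \ref{th:realization}, every positive definite form occurs. This proves (2). Part (3) follows from the last assertion of Theorem \ref{th:realization}.
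\end{proof}

\begin{corollary}\label{cor:infinite}
The real homotopy type of a simply connected compact $3$-Sasakian $7$-manifold depends only on $b_2$. For each $k\geq3$, those with $b_2=k$ have isomorphic rational cohomology algebras but fall into infinitely many rational homotopy types.
\end{corollary}

\begin{proof}
Positive definite forms of the same rank become isometric over $\RR$. Together with Proposition \ref{prop:model} and \eqref{eq:cohomA}, this gives the statements on real homotopy type and on cohomology. It remains to find infinitely many similarity classes of rank $k$.

If $k$ is even, the discriminant in $\QQ^*/\QQ^{*2}$ is a similarity invariant. It separates the forms $\la1,\ldots,1,p\ra$, for $p$ prime.

If $k$ is odd, take the forms $q_p=\la1,\ldots,1,p,p\ra$, for primes $p\equiv3\pmod4$. They have discriminant $1$. Since the rank is odd, any two of them that are similar are isometric. At the prime $p$, the Hasse invariant of $q_p$ is the Hilbert symbol $(p,p)_p=-1$, while that of $q_{p'}$ is $1$ for $p'\neq p$ (see \cite[Chapter IV]{Se}).
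\end{proof}

We end with the application to Sasaki-Einstein manifolds. For $3\leq m\leq8$, let $Y_m$ be the blow-up of $\CC\mathbb P^2$ at $m$ points in general position. It carries a K\"ahler-Einstein metric of positive scalar curvature \cite{Ti}. Let $X_m$ be the circle bundle of the canonical bundle of $\CC\mathbb P^1\times Y_m$. The canonical class is indivisible, so $X_m$ is simply connected, and it carries a Sasaki-Einstein metric \cite{FK}.

\begin{corollary}\label{cor:SE}
The Sasaki-Einstein manifold $X_m$ is non-formal, and it has the rational cohomology algebra of a $3$-Sasakian $7$-manifold with $b_2=m+1$. However, no simply connected compact $3$-Sasakian manifold has the rational homotopy type of $X_m$. In particular, $X_m$ admits no $3$-Sasakian structure.
\end{corollary}

\begin{proof}
Since $c_1(Y_m)^2=9-m\neq0$, Lemma \ref{lem:circle} shows that $\SA(H^2(Y_m),q_{Y_m})$ is a model of $X_m$. Its cohomology is given by \eqref{eq:cohomA}, and it has non-zero Massey products by \eqref{eq:massey}. The form $q_{Y_m}$ has signature $(1,m)$, so it is not similar to a definite form. The result follows from Propositions \ref{prop:model} and \ref{prop:recover}.
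\end{proof}

\end{document}
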